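\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\g{\mathfrak g}\def\k{\mathfrak k}\def\h{\mathfrak h}\def\n{\mathfrak n}
\def\p{\mathfrak p}\def\q{\mathfrak q}\def\s{\mathfrak s}\def\m{\mathfrak m}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fl{\mathfrak l}\def\ft{\mathfrak t}
\def\fu{\mathfrak u}\def\fv{\mathfrak v}\def\fz{\mathfrak z}\def\fj{\mathfrak j}
\def\fr{\mathfrak r}
\def\sl{\mathfrak{sl}}\def\gl{\mathfrak{gl}}\def\so{\mathfrak{so}}
\def\CC{\mathbb C}\def\kk{\Bbbk}
\def\U{\mathrm U}\def\Z{\mathrm Z}\def\Zgk{\Z(\g,\k)}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cO{\mathcal O}
\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cZ{\mathcal Z}
\def\Ft{\widetilde F}\def\Lt{\widetilde L}
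\def\Frac{\operatorname{Frac}}\def\Diff{\operatorname{Diff}}
\def\ad{\operatorname{ad}}\def\gr{\operatorname{gr}}\def\Der{\operatorname{Der}}
\def\qed{\hfill$\square$}

\begin{document}

\begin{center}
{\Large\bf Skew fields of reduction algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For every reductive pair $(\g,\k)$, the skew fields of fractions of $\U(\g)$ and of the reduction algebra $\Zgk$ are shown to differ only by a Weyl algebra, after a finite extension of the center. If $\g$ is reductive of type $A$, the skew field of $\Zgk$ is a Weyl field for every $\k$; this covers the diagonal reduction algebras of $\sl_n$ and $\gl_n$. These results prove two conjectures of Khoroshkin and Ogievetsky. For reductive $\g$ we also find the center of $\Zgk$. In types $B_r$ ($r\geq3$), $D$, $E$, $F$ we decide, for all pairs but one, whether the skew field is a Weyl field.
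\end{abstract}

\section{Introduction}

Reduction algebras go back to Mickelsson \cite{M} and Zhelobenko \cite{Zh}. They are the algebras which act on the multiplicity spaces of a branching problem.

Let $(\g,\k)$ be a reductive pair: $\g$ is a finite-dimensional complex Lie algebra, completely reducible as a module over its subalgebra $\k=\n_-+\h+\n_+$. The $\n_+$-invariants of $\U(\g)/\U(\g)\n_+$ form an algebra. Inverting in it the integer shifts of the coroots of $\k$, one gets the reduction algebra $\Zgk$. The pair $(\k\oplus\k,\k)$ gives the \emph{diagonal} reduction algebra of $\k$, which governs the decomposition of tensor products. For $\k=\gl_n$ its defining relations were found by Khoroshkin and Ogievetsky \cite{KO1}. Two families of its central elements are written down in \cite{KO3}.

The algebra $\Zgk$ is a noetherian domain \cite{KO2}, so it has a skew field of fractions. For $\k=0$ this is the skew field of $\U(\g)$. Gelfand and Kirillov conjectured that for algebraic $\g$ it is a \emph{Weyl field}, that is, the skew field of a Weyl algebra over a field of rational functions. They proved this in type $A$ \cite{GK1} and, after a finite extension of the center, for all semisimple $\g$ \cite{GK2}. Premet \cite{P} disproved it in types $B_r$ ($r\geq3$), $D_r$ ($r\geq4$), $E_6$, $E_7$, $E_8$, $F_4$.

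Khoroshkin and Ogievetsky \cite{KO2} made two conjectures about reduction algebras. The first is that the Gelfand--Kirillov properties of $\U(\g)$ and of $\Zgk$ are related, perhaps up to finite extensions of the centers. The second is that the skew field of the diagonal reduction algebra of $\sl_n$ is the Weyl field with $n(n-1)/2$ pairs of Weyl variables and $2(n-1)$ central ones; they checked it for $n=2$. Related positive results concern the rings of $\h$-deformed differential operators \cite{HO} and the finite $W$-algebras of type $A$ \cite{FMO}.

We prove both conjectures. Theorem \ref{comparison} gives the first one a precise form, valid for an arbitrary Lie algebra $\g$: after a finite extension of the center, the skew field of $\U(\g)$ is obtained from that of $\Zgk$ by adjoining $\dim\n_+$ pairs of Weyl variables.

For reductive $\g$ we then study the skew field itself, with no extension. Theorem \ref{center} determines its center and the center of $\Zgk$. By Theorem \ref{main}, it is a Weyl field for every $\k$ when $\g$ is of type $A$; the second conjecture is a special case. If $\g$ is simple and of one of Premet's types, it is a Weyl field for $\k=\g$ and for $(\so_{l+1},\so_l)$, and for no other pair, with the possible exception of $(\so_7,G_2)$. We do not decide that pair, nor the general case of types $C_r$ and $G_2$.

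The main tool is a copy of the algebra of functions on the group $\exp\n_+$ inside a localization of $\U(\g)$. For reductive $\g$ it comes from the flag variety, as in \cite{GK2,BB}. For general $\g$ we build it by the Mackey method of commutative $\g$-stable subfields; compare \cite{Ng,MR}. In type $A$ we use the observation of \cite{GK1} that the Casimir operators are linear in one row of generators. For the negative results we follow Premet's passage to positive characteristic and use a theorem on weight lattices from \cite{CKPR}.

\section{Skew fields related to a reductive pair}\label{general}

Put $\n=\n_+$, $m=\dim\n$ and $A=\U(\g)$. Let $K$ be the simply connected group with Lie algebra $[\k,\k]$, and $N=\exp\n$. For a ring $B$ containing $\U(\n)$ set
$$M(B)=B/B\n,\qquad S(B)=M(B)^{\n}.$$
Then $S(B)$ is an algebra and $M(B)$ is a $(B,S(B))$-bimodule. We write $M=M(A)$ and $S=S(A)$. The algebra $\Zgk$ is a ring of fractions of $S$, see \cite{KO1}. We need three simple facts.

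\begin{itemize}
\item[(a)] We have $\gr M=\CC[\n^\perp]$, where $\n^\perp\subset\g^*$. For nonzero $x\in M$ and $s\in S$, the symbol of $xs$ is the product of the symbols, so $xs\neq0$. Thus $S$ is a domain of polynomial growth, hence an Ore domain on both sides.
\item[(b)] The action of $\n$ on $M$ is locally nilpotent. So every nonzero submodule of $M$ contains a nonzero element of $S$.
\item[(c)] No nonzero two-sided ideal of $A$ lies in $A\n$. Indeed, its symbols would vanish on $K\n^\perp=\g^*$.
\end{itemize}
Statements (a) and (b) remain true for any subalgebra of $\g$ containing $\n$ in place of $\g$.

Let $\cA_r$ be the $r$-th Weyl algebra, and $\cD_r(\Phi)=\Frac(\cA_r\otimes\Phi)$ for a field $\Phi$. Put
$$D=\Frac\U(\g),\qquad Q=\Frac\Zgk=\Frac S,$$
and let $F$ and $F_Q$ be the centers of $D$ and $Q$.

\begin{theorem}\label{comparison}
For every reductive pair there are finite field extensions $F\subset F_Q\subset F'$ and an isomorphism of $F'$-algebras
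$$D\otimes_FF'\ \simeq\ \Frac\bigl((Q\otimes_{F_Q}F')\otimes\cA_m\bigr).$$
\end{theorem}

In this section we reduce the theorem to the construction of a suitable overring of $A$. The construction is carried out in Section \ref{construction}.

\subsection{Localizations}

Let $R\subset R'$ be subrings of a skew field. Call $R'$ a \emph{localization} of $R$ if, for every finite set $\Sigma\subset R'$, the left ideal $J=\{a\in R\mid a\Sigma\subset R\}$ satisfies $R'J=R'$. These are the flat epimorphisms of ring theory, and they include the Ore localizations. The following properties come directly from the definition.

\begin{itemize}
\item[(d)] A localization of a localization is a localization.
\item[(e)] $R'$ is a flat right $R$-module. Indeed, given a relation $\sum b_ix_i=0$ with $b_i\in R'$, $x_i\in R$, write $1=\sum c_ja_j$ with all $a_jb_i\in R$. Then $b_i=\sum_jc_j(a_jb_i)$ and $\sum_i(a_jb_i)x_i=0$, which is the equational criterion of flatness.
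\item[(f)] If $R\subset R_1$ are rings and the span $R'R_1$ is a ring, then $R'R_1$ is a localization of $R_1$.
\end{itemize}

We also need a localization which is not of Ore type. Let $\s$ be a reductive Lie algebra over a field $\Phi$ of characteristic zero. Let $\lambda$ be a $\Phi$-rational weight of its abstract Cartan algebra which takes no integer values on coroots. Let $\mathbf D_\lambda$ be the corresponding sheaf of twisted differential operators on the variety of Borel subalgebras of $\s$. Its global sections form the quotient $\U_\lambda$ of $\U(\s)$ by the central character of $\lambda$.

\begin{itemize}
\item[(g)] The sections of $\mathbf D_\lambda$ over a nonempty affine open set, or at the generic point, form a localization $R'$ of $\U_\lambda$.
\end{itemize}
Indeed, $\mathbf D_\lambda\otimes_{\U_\lambda}-$ is an equivalence of categories by the Beilinson--Bernstein theorem \cite{BB}. Therefore $R'$ is flat over $\U_\lambda$ and $R'\otimes_{\U_\lambda}(R'/\U_\lambda)=0$; both assertions may be checked over the algebraic closure of $\Phi$. Since $\U_\lambda/J$ embeds in a sum of copies of $R'/\U_\lambda$, we get $R'J=R'$.

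\subsection{Slices}

Let $B\supset A$ be a ring. A \emph{slice} in $B$ is a subalgebra $\cO\simeq\CC[N]$ with two properties. The commutators with elements of $\n$ act on $\cO$ as the vector fields generating left translations, and $\ad f$ is locally nilpotent on $B$ for all $f\in\cO$.

\begin{prop}\label{slice}
Let $A_1\subset D$ be a localization of $A$, and $F_0$ a subfield of $A_1\cap F$. Let $F_1$ be a finite extension of $F_0$ such that $D_1=D\otimes_{F_0}F_1$ is a skew field. Suppose that a localization $B\subset D_1$ of $A_1F_1$ contains a slice $\cO$. Let $E$ be the skew field generated by the centralizer of $\cO$ in $B$, and $C=E^{\n}$. Then $Q$ embeds naturally in $C$, its image contains $F$, and
$$C=QF_1,\qquad D_1=\Frac(C\otimes\cA_m).$$
In particular, Theorem \ref{comparison} holds with $F'=FF_1$.
\end{prop}

{\it Proof.} The algebras $\cO$ and $\U(\n)$ generate a copy of the simple algebra $\Diff(N)\simeq\cA_m$. Choose Weyl generators $x_i,\partial_i$ with $\cO=\CC[x]$ and $\cO\n=\sum\cO\partial_i$. Apply Kashiwara's lemma to the operators $\ad x_i$ and the multiplications by $\partial_i$. It gives
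$$B=\bigoplus\nolimits_kE_0\,\partial^k=\bigoplus\nolimits_k\partial^kE_0,$$
where $k$ is a multi-index and $E_0$ is the centralizer of $\cO$. The ring $B$ is an Ore domain; comparing coefficients, we see that $E_0$ is one as well. By (d) and (f) we may replace $B$ by $\bigoplus E\partial^k$. Then $M(B)=E$, with $\n$ acting by commutators, and $S(B)=C$.

The elements of $E$ on which $\n$ acts nilpotently form an $N$-equivariant $\CC[N]$-module, which is therefore $\cO\otimes C$. Let $\n'\subset\Diff(N)$ consist of the vector fields commuting with $\n$. Then $B=E\otimes\U(\n')$, so the elements of $B$ on which $\ad\n$ acts nilpotently form the algebra $C\otimes\Diff(N)$. This algebra contains $AF_1$. Hence $D_1=\Frac(C\otimes\cA_m)$. The ring $C\otimes\cA_m$ is simple, so $D_1$ and $C$ have the same center.

Let $0\neq s\in S$. The right multiplication by $s$ is injective on $M$. By (e), $B$ is flat over $A$, so this multiplication stays injective on $M(B)=B\otimes_AM\neq0$. Thus $S\to C$ is injective, and by (b) so is $M\to E$. We get $Q\subset C$.

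Let $f\in F$; then $f\in C$. The elements $a\in A$ with $af\in A$ form a nonzero two-sided ideal. By (c) and (b), its image in $M$ contains a nonzero $s\in S$. Then $sf\in M^{\n}=S$, so $f\in Q$. It follows that $QF_1$ is finite-dimensional over $Q$, hence a skew field.

By flatness, $(M\otimes_SQ)^{\n}=Q$. Since $\n$ acts locally nilpotently, the $(A,Q)$-bimodule $M\otimes_SQ$ is simple. The bimodule $V=MQF_1\subset E$ is the sum of its copies $MQf$, $0\neq f\in F_1$, and hence the direct sum of some of them. Therefore $V^{\n}=QF_1$.

Now let $c\in C$. By (f) and (d), $B$ is a localization of $AF_1$. So there is a left ideal $J\subset AF_1$ with $Jc\subset AF_1$ and $BJ=B$. As $B\n\neq B$, the image of $J$ in $V$ is nonzero and contains a nonzero invariant $s$. Both $s$ and $sc$ lie in $V^{\n}$, whence $c\in QF_1$.

Finally, $F'=FF_1$ is the center of $D_1$, hence of $C=QF_1$. It therefore contains $F_Q$, and $C=Q\otimes_{F_Q}F'$. \qed

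\section{Reduction algebras of reductive Lie algebras}\label{reductive}

In this section $\g$ is reductive, with adjoint group $G$, Weyl group $W$ and flag variety $\cB$.

A simple ideal $\g_0$ of $\g$ contained in $\k$ is a direct summand of the pair. It contributes to $S$ the tensor factor $\U(\h\cap\g_0)$. Thus $Q$ does not change if $\g_0$ is replaced by the abelian Lie algebra $\h\cap\g_0$. In the proofs we may therefore assume that
\begin{equation}\label{noideal}
\k\ \text{contains no simple ideal of}\ \g .
\end{equation}

Choose a Borel subalgebra $\fb=\ft+\fu$ of $\g$, with a Cartan subalgebra $\ft\supset\h$ and nilradical $\fu\supset\n$. The center $\cZ$ of $A$ is identified with $\CC[\ft^*]^W$ by the Harish-Chandra isomorphism. We have $F=\Frac\cZ$. Put
$$\Ft=\CC(\ft^*),\qquad d=\dim\fu-m .$$

Let $\Omega\simeq\exp\fu$ be the big cell in $\cB$. Take an $\h$-stable complement $\fv$ of $\n$ in $\fu$, compatible with the lower central series of $\fu$. Then $\Omega=N\times\exp\fv$. The action of $\g$ by twisted differential operators gives a homomorphism $A\otimes_{\cZ}\U(\ft)\to\Diff(\Omega)\otimes\U(\ft)$, and so a map
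\begin{equation}\label{iota}
\iota:\ M\otimes_{\cZ}\U(\ft)\longrightarrow\CC[N]\otimes\cA_d\otimes\U(\ft),\qquad\cA_d=\Diff(\fv).
\end{equation}
It sends $S$ homomorphically to $\cA_d\otimes\U(\ft)$. An element $h\in\h$ goes to its linear vector field on $\fv$ plus an element of $\U(\ft)$.

By (g), Proposition \ref{slice} applies to $A_1=A\otimes_{\cZ}F$, $F_0=F$, $F_1=\Ft$ and $B=\Diff(\Omega)\otimes\Ft$. It gives
\begin{equation}\label{split}
Q\Ft=\cD_d(\Ft).
\end{equation}

\subsection{Center}

For $y\in\n$, the rank of $\ad y$ on $\g/\k$ equals $\dim Gy-\dim Ky$. Define
$$e(\g,\k)=\min_{0\neq y\in\n}\ \tfrac12\,(\dim Gy-\dim Ky),$$
with $e=\infty$ if $\n=0$. The kernel of the action of $\k$ on $\g/\k$ is an ideal of $\g$, so \eqref{noideal} implies $e\geq1$.

For $\fb'\in\cB$ let $\fu'=[\fb',\fb']$. Set
$$Y_j=\{\fb'\in\cB\mid\dim(\n\cap\fu')=j\},\qquad
\cX=\{(\xi,\fb')\in\n^\perp\times\cB\mid\xi(\fu')=0\}.$$
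The set $Y_0$ is open and contains $\Omega$. Over it, $\cX$ is a vector bundle whose total space has dimension $\dim\n^\perp$.

\begin{lem}\label{dimension}
For $j\geq1$ we have $\operatorname{codim}Y_j\geq e+j$, and the part of $\cX$ over $Y_j$ has dimension at most $\dim\n^\perp-e$. If \eqref{noideal} holds, the scheme $\n^\perp\times_{\ft^*/W}\ft^*$ is integral.
\end{lem}

{\it Proof.} For $y\in\n$ we have $\dim(Ky\cap\n)=\frac12\dim Ky$, and the Borel subalgebras containing $y$ form a subvariety of codimension $\frac12\dim Gy$ in $\cB$; see \cite[Section 3.3]{CG}. There are finitely many nilpotent orbits. So the pairs $(y,\fb')$ with $0\neq y\in\n\cap\fu'$ form a variety of dimension at most $\dim\cB-e$. This gives $\dim Y_j+j\leq\dim\cB-e$. The dimension of a fiber of $\cX$ over $Y_j$ exceeds the generic one by $j$, and the second estimate follows.

The variety $\cX$ maps onto the fiber product. The coordinate ring of the latter is free over $\CC[\n^\perp]$, so all its components have dimension $\dim\n^\perp$. Since $e\geq1$, there is only one. The ring is reduced because it is free and generically \'etale over $\CC[\n^\perp]$: the space $\n^\perp$ contains regular semisimple elements. \qed

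\begin{theorem}\label{center}
Let $\g$ be reductive and assume \eqref{noideal}. Then the center of $\Zgk$ is $\cZ$, the center of $Q$ is $F$, and $Q\otimes_F\Ft\simeq\cD_d(\Ft)$.
\end{theorem}

{\it Proof.} The algebra $\U(\ft)$ has a homogeneous basis over $\cZ$. So the associated graded of the source of \eqref{iota} is the coordinate ring of $\n^\perp\times_{\ft^*/W}\ft^*$. The map $\gr\iota$ is the pull-back of functions to the part of $\cX$ over $\Omega$. It is injective by Lemma \ref{dimension}, so $\iota$ is injective. Hence $Q\Ft=Q\otimes_F\Ft$. Comparing the centers in \eqref{split}, we get $F_Q=F$.

A central element of $\Zgk$ is thus a fraction $a/b$ with coprime $a,b\in\cZ$. We have $\delta a=bs$, where $s\in S$ and $\delta$ is a product of shifted coroots $h_\alpha+l$. If $b$ is not constant, choose $\lambda\in\ft^*$ with $b(\lambda)=0$ and $a(\lambda)\neq0$. Applying $\iota$ and evaluating at $\lambda$, we find that the image of $\delta$ in the domain $\cA_d$ vanishes. But the nonzero weights of $\g/\k$ are, up to sign, weights of $\fv$. So by \eqref{noideal} each $h_\alpha$ gives a nonzero vector field on $\fv$, a contradiction. \qed

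\subsection{Weyl fields}

\begin{theorem}\label{main}
Let $\g$ be reductive, with simple ideals $\g_i$, and put $\k_i=\k\cap\g_i$. Consider the conditions
\begin{itemize}
\item[\rm(i)] $\g_i$ is of type $A$;
\item[\rm(ii)] $\k_i=\g_i$;
\item[\rm(iii)] $(\g_i,\k_i)\simeq(\so_{l+1},\so_l)$ with $l\geq4$.
\end{itemize}
If every $\g_i$ satisfies one of them, then $Q$ is a Weyl field.

Suppose, on the other hand, that some $\g_i$ of type $B_r$ $(r\geq3)$, $D_r$ $(r\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$ satisfies none of them, and that $(\g_i,\k_i)\not\simeq(\so_7,G_2)$. Then $Q$ is not isomorphic to $\cD_j(\Phi)$ for any $j$ and any field $\Phi$.
\end{theorem}

For a diagonal pair all $\k_i$ vanish. Together with Theorem \ref{center} and formula \eqref{typeA} below, this gives the following.

\begin{cor}
The center of the diagonal reduction algebra of a reductive Lie algebra $\k$ is the tensor square of the center of $\U(\k)$. For $\k=\sl_n$ and $\k=\gl_n$ its skew field is $\cD_{n(n-1)/2}(F)$, where $F$ is the field of rational functions in $2(n-1)$, respectively $2n$, Casimir operators. For $\k$ of type $B_r$ $(r\geq3)$, $D_r$ $(r\geq4)$, $E_6$, $E_7$, $E_8$, $F_4$ it is not a Weyl field.
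\end{cor}

We prove here the first assertion of Theorem \ref{main}; the second is proved in Section \ref{negative}. The centralizer of $\so_l$ in $\so_{l+1}$ is zero, so the pairs (iii), like the pairs (ii), are direct summands of $(\g,\k)$. The algebra $S$ of a direct sum is the tensor product of the algebras of the summands. Two cases remain.

\subsection{Type $A$}\label{sectionA}

Let $\g=\fz\oplus\bigoplus_i\sl(V_i)$ with $\fz$ abelian, and assume \eqref{noideal}. Let $\CC v_i\subset V_i$ be the line preserved by $\fb$. Let $\q\supset\n$ be the sum of the stabilizers of these lines in the algebras $\sl(V_i)$, and put $S_\q=S(\U(\q))$. We shall show that
\begin{equation}\label{constant}
Q=\Frac(S_\q\otimes\cZ).
\end{equation}

The codimension of $\q$ is the rank $r$ of $\g$. Let $y_1,\dots,y_r$ be a basis of $\g$ modulo $\q$. As generators $c_1,\dots,c_r$ of $\CC[\g^*]^G$ take a basis of $\fz$ and the coefficients of the characteristic polynomials of the components $\xi_i\in\sl(V_i)$ of $\xi\in\g^*$. In $\sl(V_i)$, the space $\q^\perp$ consists of the operators $v_i\otimes\varphi$ with $\varphi(v_i)=0$, and
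$$\det(t-\xi_i-v_i\otimes\varphi)=\det(t-\xi_i)-\varphi\bigl(\operatorname{adj}(t-\xi_i)v_i\bigr).$$
Therefore $c_j=\sum_ka_{jk}y_k+b_j$ with $a_{jk},b_j\in\CC[\q^*]$. The coefficients of $\operatorname{adj}(t-\xi_i)v_i$ span the space $\CC[\xi_i]v_i$. So $\Delta=\det(a_{jk})$ is nonzero at $\xi$ exactly when each $v_i$ is a cyclic vector for $\xi_i$.

The function $\Delta$ does not vanish identically on $\n^\perp$. Otherwise one of the characteristic polynomials would be reducible over $\CC(\n^\perp)$, whereas by Lemma \ref{dimension} its Galois group is the full symmetric group. Since $\n^\perp\supset\q^\perp$, the map $\n^\perp\to(\q/\n)^*\times\ft^*/W$ is birational. Passing to symbols, we see that $M(\U(\q))\otimes\cZ$ embeds in $M$. It is the image of the ring $R=\U(\q)\cZ$, and its invariants are $S_\q\otimes\cZ$.

The symmetrizations $C_j\in\cZ$ of the $c_j$ lie in the $\U(\q)$-bimodule $\U(\q)+\U(\q)\g$. Let $T$ be the quotient of this bimodule by $\U(\q)+\sum_j\U(\q)C_j$. Its left annihilator $I$ is a two-sided ideal of $\U(\q)$. The $y_k$ generate $T$ as a right module, so $\U(\q)/I$ embeds in $T^{\oplus r}$. The function $\Delta$ annihilates $\gr T$. Hence the zero set of $\gr I$ lies in $\{\Delta=0\}$, and some element of $I$ has a symbol which is nonzero on $(\q/\n)^*$. Consequently $I^k\not\subset\U(\q)\n$ for all $k$.

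We have $I\g\subset R$ and $IR=RI$. By induction, $I^ku\subset R$ for every $u\in A$ of degree at most $k$. Let $s\in S$ have degree $k$. By (b), the image of $I^k$ in $M(\U(\q))$ contains a nonzero $s_0\in S_\q$. Then $s_0s\in S_\q\otimes\cZ$. This proves \eqref{constant}.

Theorem \ref{center} now gives an $\Ft$-linear isomorphism $\Frac(S_\q\otimes\Ft)\simeq\cD_d(\Ft)$. It extends to the algebraic closure of $\Ft$. The pair $(\q,\n)$, and with it the algebra $S_\q$, is defined over a finitely generated subfield of $\CC$. Over this subfield the algebraic closure of $\Ft$ is isomorphic to $\CC$. Hence $\Frac S_\q\simeq\cD_d(\CC)$, and \eqref{constant} yields
\begin{equation}\label{typeA}
Q\simeq\cD_d(F).
\end{equation}

\subsection{Orthogonal pairs}

Let $(\g,\k)=(\so_{l+1},\so_l)$. This case rests on the existence of commuting step operators, familiar from the theory of Gelfand--Tsetlin bases \cite{Zh}. Here is a short derivation.

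The nonzero weights of $\g/\k$ are $\pm\varepsilon_1,\dots,\pm\varepsilon_d$, each of multiplicity one, and $d=\dim\h$. So $\fv$ has coordinates $x_i$ of weights $\nu_i=\pm\varepsilon_i$. Let $h_i$ be the basis of $\h$ dual to the $\nu_i$; then $\iota(h_i)\in x_i\partial_i+\U(\ft)$. Let $z_i\in\Zgk$ be the natural generator of weight $\nu_i$. For weight reasons $z_i=x_i\varphi_i$ in $\cD_d(\Ft)$, with $0\neq\varphi_i\in\Ft(h_1,\dots,h_d)$.

For $i\neq j$, the ordering relation \cite[Section 2]{KO1} of weight $\nu_i+\nu_j$ can only have the form $z_iz_j=b_{ij}z_jz_i$ with $b_{ij}\in\CC(h_1,\dots,h_d)$. It expresses $b_{ij}$ as a ratio of products of shifts of $\varphi_i$ and $\varphi_j$. The same identities hold for the specializations $\varphi_i^0\in\CC(h_1,\dots,h_d)$ of the $\varphi_i$ at a general point of $\ft^*$. Therefore the elements $w_i=z_i(\varphi_i^0)^{-1}$ of $Q$ commute.

The elements $w_i$ and $w_i^{-1}h_i$ satisfy the Weyl relations. Together with $F$ they generate a skew subfield $Q_0\simeq\cD_d(F)$ of $Q$. We have $Q_0\Ft=\cD_d(\Ft)=Q\otimes_F\Ft$, so $Q_0=Q$. The first assertion of Theorem \ref{main} is proved. \qed

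\section{Construction of a slice}\label{construction}

We prove Theorem \ref{comparison} by producing the data of Proposition \ref{slice} for an arbitrary $\g$. The word ``stable'' means stable under commutators with elements of $\g$.

\paragraph{1. Commutative subfields.} Let $L\subset D$ be a stable commutative subfield, finitely generated over $\CC$. Then $LA$ is a ring, and $\fa=L+L\g$ is closed under commutators. The centralizer $\fl$ of $L$ in $\fa$ is a stable Lie algebra over $L$. Let $\g_L$ be the kernel of the map $L\otimes\g\to\Der L$. It is a Lie subalgebra of $L\otimes\g$, and the multiplication defines a surjective homomorphism $\g_L\to\fl/L$. Call $L$ \emph{admissible} if
\begin{itemize}
\item $LA$ is a localization of $A$;
\item the ordered monomials in a basis of $\fa$ modulo $L$ form a left $L$-basis of $LA$;
\item the kernel of $\g_L\to\fl/L$, which is the kernel of $L\otimes\g\to\fa/L$, is solvable.
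\end{itemize}
The field $\CC$ is admissible. Fix an admissible $L$ with the smallest $\dim_L\fa$. We claim that
\begin{equation}\label{maximal}
\text{every stable commutative $L$-subspace $\fj\subset\fl$ lies in $L$.}
\end{equation}
We may assume $\fj\supset L$. Then $L[\fj]$ is a stable polynomial ring. Its elements act on $LA$ by locally nilpotent commutators, so the nonzero ones form an Ore set. The ring $LA$ is free over $L[\fj]$ on the ordered monomials in a basis of $\fa$ modulo $\fj$. So the field $L'=L(\fj)$ has the first two properties. The kernel in the third is spanned over $L'$ by the preimage of $\fj/L$ in $\g_L$, which is solvable. Thus $L'$ is admissible, and the minimality forces $\fj=L$.

\paragraph{2. The semisimple part.} Let $\m\supset L$ be the largest nilpotent ideal of $\fl$. It is stable: for $x\in\g$, the map $\exp(t\ad x)$ is a semilinear automorphism of the Lie algebra $\fl((t))$ over $L((t))$, so it preserves the largest nilpotent ideal $\m((t))$.

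By \eqref{maximal}, the center of $\m$ is $L$. If the lower central series of $\m$ had three or more nonzero terms, the next to last would be commutative and not central, against \eqref{maximal}. So $[\m,\m]\subset L$, and $\m$ generates a Weyl algebra $\cW$ over $L$ (possibly $\cW=L$).

Every $x\in\fl$ acts on $\m$ as the commutator with an element $\theta(x)$ of the space $\cW_{\leq2}$ of elements of degree at most two. Let $\fl'$ be the centralizer of $\m$ in $\fl+\cW_{\leq2}$. It is stable, it is spanned by $1$ and the elements $x-\theta(x)$, and it is a central extension of the reductive Lie algebra $\fl/\m$ by $L$. Hence $\fl'$ is the direct sum of its radical and a semisimple ideal $\s$. The ideal $\s$ is the last term of the derived series, so it is stable. We obtain a surjection
\begin{equation}\label{surj}
\g_L\longrightarrow\s\qquad\text{with solvable kernel},
\end{equation}
through which $\g_L$ acts on $\s$.

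Replacing $x$ by $x-\theta(x)$ in the ordered monomials is a unitriangular change of basis over $\cW$. Therefore $LA$ contains $\U(\s)$ and is free over it. A basis consists of the ordered monomials in bases of $\m/L$, $\fl'/(L+\s)$ and $\fa/\fl$. Give these three groups of generators the degrees $1$, $1$ and $2$, and give $\U(\s)$ the degree $0$. Commutators with the generators lower the total degree, so
\begin{equation}\label{graded}
\gr(LA)\ \text{is a polynomial ring over}\ \U(\s).
\end{equation}

\paragraph{3. Extension of the center.} Let $\Phi_0$ be the fraction field of the center of $\U(\s)$. This center is stable, so $A_1=\Phi_0A$ is an Ore localization of $LA$.

Choose a finite Galois extension $\Lt$ of $L$ with $\s\otimes_L\Lt=\s_0\otimes\Lt$, where $\s_0$ is a complex semisimple Lie algebra. Let $\ft_0$ and $W_0$ be its abstract Cartan algebra and Weyl group. The Galois group acts on $\ft_0$ through a group $\Gamma$ of diagram automorphisms. Put
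$$F_0=\CC(\ft_0^*)^{W_0\rtimes\Gamma},\qquad F_1=\CC(\ft_0^*)^{\Gamma},\qquad\Phi=\Lt(\ft_0^*)^{\operatorname{Gal}(\Lt/L)}.$$
The Harish-Chandra isomorphism gives $\Phi_0\otimes_L\Lt=\Lt(\ft_0^*)^{W_0}$, and so $F_0\subset\Phi_0\subset\Phi$. As $W_0\rtimes\Gamma$ acts faithfully, $\CC(\ft_0^*)^{W_0}\otimes_{F_0}F_1=\CC(\ft_0^*)$. Therefore $\Phi_0\otimes_{F_0}F_1=\Phi$, as one sees after tensoring with $\Lt$.

For $x\in\g$, the derivation $\ad x$ of $L$ extends uniquely to a derivation $\delta_x$ of $\Lt$. Since linear derivations of a semisimple Lie algebra are inner,
\begin{equation}\label{inner}
\ad x=1\otimes\delta_x+(\text{an inner derivation})\qquad\text{on}\ \s_0\otimes\Lt .
\end{equation}
Both summands annihilate the center of $\U(\s_0)$. Hence $F_0\subset F$.

The generic point $\lambda$ of $\ft_0^*$ is a $\Phi$-rational weight of $\s\otimes_L\Phi$, and $\U_\lambda=\Phi_0\U(\s)\otimes_{F_0}F_1$ is a domain. By \eqref{graded}, $A_1\otimes_{F_0}F_1$ is a domain too. Its ring of fractions $D_1=D\otimes_{F_0}F_1$ is a domain of finite dimension over $D$, hence a skew field.

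Let $L_1$ be the field of rational functions on the variety of Borel subalgebras of $\s\otimes_L\Phi$. By (g), the generic stalk $L_1\U_\lambda$ of $\mathbf D_\lambda$ is a localization of $\U_\lambda$, so it lies in $D_1$. Over $\Lt$, both summands in \eqref{inner} extend to derivations of this stalk which preserve the functions. A derivation of $\U_\lambda$ has only one extension to its skew field, so $L_1$ is stable. Thus $B=L_1A$ is a ring, on which the elements of $L_1$ act by locally nilpotent commutators. By (f), $B$ is a localization of $A_1F_1$. It remains to find an equivariant copy of $\CC[N]$ in $L_1$.

\paragraph{4. The action of $\n$ on $L_1$ is free.} The kernel of $L_1\otimes\g\to\Der L_1$ lies in $L_1\otimes_L\g_L$. It is the preimage, under \eqref{surj}, of the Borel subalgebra of $L_1\otimes_L\s$ given by the generic point. So it is solvable.

Let $\fr$ be its intersection with $L_1\otimes[\k,\k]$. View $\fr$ as an $L_1$-point of a Grassmannian of $[\k,\k]$, and take the Zariski closure of this point over $\CC$. The subspace $\fr$ is preserved by the diagonal action of $[\k,\k]$ on $L_1\otimes[\k,\k]$. So the vector fields of $[\k,\k]$ are tangent to the closure, and the closure is $K$-invariant. Its points are solvable subalgebras. Each of them is conjugate into $\h+\n_-$, so some point of the closure meets $\n$ trivially. This condition is open. Hence $\fr\cap(L_1\otimes\n)=0$.

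\paragraph{5. Integration.} For $x\in\n$, the homomorphism $\exp(t\ad x):AF_1\to AF_1[t]$ extends to the skew fields of fractions. So for $f\in L_1$ the series $f(t)=\exp(t\ad x)f\in L_1[[t]]$ satisfies $q(t)f(t)\in D_1[t]$ for some nonzero $q\in D_1[t]$. Apply to this relation a right $L_1$-linear functional on $D_1$ which does not annihilate $q$. We find $f(t)\in L_1(t)$.

The group $N$ is a product of one-parameter subgroups. Therefore the action of $\n$ comes from a birational action of $N$ on a variety with the function field $L_1$. By paragraph 4 the generic stabilizers are finite, hence trivial. By the regularization and cross-section theorems \cite{R}, the variety is equivariantly birational to the product of $N$ and a variety with the trivial action. So $L_1$ contains a slice, and Theorem \ref{comparison} follows from Proposition \ref{slice}. \qed

\medskip
The extension of the center cannot be omitted. For $(\so_{l+1},\so_l)$ with $l\geq6$, the skew field $Q$ is a Weyl field with center $F$, while $D$ is not a Weyl field \cite{P}.

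\section{Skew fields which are not Weyl fields}\label{negative}

We prove the second assertion of Theorem \ref{main}. We keep the notation of Section \ref{reductive}, assume \eqref{noideal}, and let $\g_1$ be the simple ideal in question. Let $W_1$ be its Weyl group and $\Lambda$ its weight lattice. We use the following theorem of Colliot-Th\'el\`ene, Kunyavski\u{\i}, Popov and Reichstein \cite{CKPR}: for an irreducible root system not of type $A$, $C$ or $G_2$, there is no exact sequence of $W_1$-modules
\begin{equation}\label{lattice}
0\longrightarrow P_2\longrightarrow P_1\longrightarrow\Lambda\longrightarrow0
\end{equation}
in which $P_1$ and $P_2$ are lattices with finite bases permuted by $W_1$.

\paragraph{1. The inequality $e(\g_1,\k_1)\geq2$.} Suppose that some nilpotent $y\in\k_1$ has rank two on $\g_1/\k_1$. Passing to the closure of its orbit, we may assume that $y$ is a long root vector of a simple ideal $\k'$ of $\k_1$. Under the corresponding $\sl_2$, the nontrivial part of $\g_1/\k_1$ is $\CC^3$ or $\CC^2\oplus\CC^2$.

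In the first case the coroot has only even eigenvalues on a faithful $\k'$-module, hence on $\k'$. So $\k'=\sl_2$ and $\dim Gy=4$. This is impossible: in our types the nonzero nilpotent orbits have dimension at least $8$.

In the second case write $\g_1=\k'\oplus\fz\oplus\p$, where $\fz$ is the centralizer of $\k'$ and $\p$ is the orthogonal complement of $\k'\oplus\fz$. Then $\p$ is an orthogonal $\k'$-module without invariants. Its Dynkin index is $2$, if the defining module of $\sl_l$ is given the index $1$. By the table of indices \cite{Dy}, the pair $(\k',\p)$ is isomorphic to one of
$$(\sl_l,\CC^l\oplus\CC^{l*}),\quad(\mathfrak{sp}_{2l},\CC^{2l}\oplus\CC^{2l}),\quad(\so_l,\CC^l)\ (l\geq5),\quad(\so_7,\CC^8),\quad(G_2,\CC^7).$$
In all these cases the generic orbits in $\p$ are hypersurfaces.

Unless $\k'$ is $\sl_3$ or $G_2$, the module $\wedge^3\p$ has no invariants. Then $[\p,\p]\perp\p$, and $(\g_1,\k'\oplus\fz)$ is a symmetric pair of rank one. In our types such pairs are $(\so_{l+1},\so_l)$ and $(F_4,\so_9)$. For the first we get $\k_1=\so_l$, which is excluded. The isotropy module of the second is not on the list.

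The algebra $\fz$ acts faithfully on $\p$, because the kernel is an ideal of $\g_1$. It acts by skew-symmetric operators commuting with $\k'$. For $\k'=\sl_3$ this gives $\dim\g_1\leq15$, which is too small. For $\k'=G_2$ it gives $\fz=0$ and $\dim\g_1=21$, the excluded pair $(\so_7,G_2)$. The inequality is proved.

\paragraph{2. Reduction modulo $p$.} Assume that $Q\simeq\cD_j(F)$, with Weyl generators $w_i=s_i^{-1}t_i$, where $s_i,t_i\in S$ and $1\leq i\leq2j$. By \eqref{split}, the standard generators $x_k,\partial_k$ of $\cA_d$ are obtained from the $w_i$ and elements of $\U(\ft)$ by finitely many ring operations and inversions. After clearing the Ore denominators, these expressions and the Weyl relations amount to finitely many equations and inequations in $\cA_d\otimes\U(\ft)$.

As in \cite[Section 2]{P}, choose a finitely generated subring of $\CC$ over which all our data are defined. Reduce along a sufficiently general homomorphism of this ring to $\kk=\overline{\mathbb F}_p$, with $p$ large. We can arrange that the following are preserved:
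\begin{itemize}
\item the equations and inequations above, and the invariance of $s_i,t_i$ under the group $N$;
\item the decomposition $\Omega=N\times\exp\fv$ and the Harish-Chandra isomorphism for $\cZ=\U(\g)^G$;
\item the conclusions of Lemma \ref{dimension} for $(\g,\k)$ and $(\g_1,\k_1)$.
\end{itemize}
Until the end of paragraph 4 everything is over $\kk$. Differential operators are taken without divided powers, and $\Phi=\kk(\ft^*)$.

The skew field $\cD_d(\Phi)$ has dimension $p^{2d}$ over its center $\Xi=\Phi(x_k^p,\partial_k^p)$. It is generated by $\Phi$ and the $w_i$. So the $w_i^p$ are central, and the Weyl relations show that $\cD_d(\Phi)$ is central simple of dimension $p^{2j}$ over $\Phi(w_i^p)$. Hence $j=d$ and
\begin{equation}\label{Xi}
\Xi=\Phi(w_1^p,\dots,w_{2d}^p).
\end{equation}
These generators are algebraically independent, by the count of the transcendence degree.

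The argument with symbols from Theorem \ref{center} shows that $\iota$ embeds the algebra $M^N\otimes_{\cZ}\U(\ft)$ in $\cA_d\otimes\U(\ft)$. The image is an Ore domain. Its skew field contains $\Phi$ and the $w_i$, so it equals $\cD_d(\Phi)$. The action of $W$ on the factor $\U(\ft)$ therefore extends to $\cD_d(\Phi)$. It fixes $M^N$, and hence it fixes the generators in \eqref{Xi}.

\paragraph{3. A rational variety.} We omit the Frobenius twists from the notation. The map $\lambda\mapsto\lambda^p-\lambda$ of $\ft^*$ is dominant and $W$-equivariant. It defines a $\Phi$-point of $\ft^*$. Let $X$ be the fiber of $\cX\to\ft^*$ over this point. It is the intersection of $\n^\perp$ with a regular semisimple coadjoint orbit. By Lemma \ref{dimension}, it is an integral affine variety over $\Phi$, with coordinate ring
\begin{equation}\label{ringX}
\kk[\n^\perp]\otimes_{\kk[\ft^*]^W}\Phi .
\end{equation}
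The group $W$ acts on this ring through $\Phi$, and the action commutes with that of $N$.

The part of $X$ over $\Omega$ is $N\times T^*\fv$. Taking $x_k^p,\partial_k^p$ as coordinates on $T^*\fv$, we identify $\Phi(X)^N$ with $\Xi$. The assignment $y\mapsto y^p-y^{[p]}$, $y\in\g$, defines an $N$-equivariant map $\kk[\n^\perp]\to M$. Its composition with $\iota$ is the pull-back of functions to $X$. Indeed, the $p$-center of $\U(\g)$ is sent to the center of the algebra of twisted differential operators by the moment map; see \cite[Sections 1--3]{BMR}.

Thus the action of $W$ on $\Xi$ from paragraph 2 fixes $\kk[\n^\perp]^N$. Rational invariants of a unipotent group are ratios of regular ones, so by \eqref{ringX} this ring and $\Phi$ generate the field $\Xi$. Hence the two actions of $W$ on $\Xi$ coincide.

By Galois descent, $\Phi(X)^W$ is the function field of an $N$-torsor over the field $\Xi^W=\Phi^W(w_i^p)$. The torsor is trivial because $N$ is split unipotent. We conclude that $\Phi(X)$ is generated over $\Phi$ by algebraically independent $W$-invariant elements. In other words, $X$ is $W$-equivariantly birational to an affine space $\mathbb A$ over $\Phi$, on which $W$ acts only through $\Phi$.

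\paragraph{4. The Picard group.} Write $\cB=\cB_1\times\cB'$, where $\cB_1$ is the flag variety of $\g_1$, and let $\Omega'$ be the big cell in $\cB'$. The part $X_1$ of $X$ over $\cB_1\times\Omega'$ is $W_1$-invariant. At a point of $\cB_1\times\Omega'$ the space $\n\cap\fu'$ lies in $\g_1$. So on this set the strata $Y_j$ are the products of $\Omega'$ with the strata of the pair $(\g_1,\k_1)$.

Let $Y=Y_0\cap(\cB_1\times\Omega')$, and let $X_2$ be the part of $X$ over $Y$. By Lemma \ref{dimension} and paragraph 1, the complements of $Y$ in $\cB_1\times\Omega'$ and of $X_2$ in $X_1$ have codimension at least two. The variety $X_2$ is a torsor under a vector bundle on $Y$. So it is smooth, its invertible functions are constant, and
$$\operatorname{Pic}X_2=\operatorname{Pic}\cB_1=\Lambda .$$
The same holds for the $W_1$-invariant open set $X_3=\bigcap_{w\in W_1}wX_2$, whose complement in $X_2$ has codimension at least two. The group $W_1$ permutes in the usual way the Borel subalgebras containing a regular semisimple element. So it acts on $\operatorname{Pic}X_3=\Lambda$ in the standard way.

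By paragraph 3, some $W_1$-invariant dense open set $X_4\subset X_3$ is equivariantly isomorphic to an open subset of $\mathbb A$. Then $\operatorname{Pic}X_4=0$. The group $P_2$ of invertible functions on $X_4$ modulo $\Phi^\times$ is free on the prime divisors of $\mathbb A$ outside $X_4$. Let $P_1$ be free on the prime divisors of $X_3$ outside $X_4$. Taking divisors of functions, we get an exact sequence \eqref{lattice}. This contradiction completes the proof of Theorem \ref{main}. \qed

\paragraph{5. The remaining types.} In types $C_r$ and $G_2$ a sequence \eqref{lattice} exists \cite{CKPR}, so this method does not apply. For diagonal pairs one implication holds in every type: if the skew field of the diagonal reduction algebra of $\k$ is a Weyl field, then so is that of $\U(\k)$.

To see this, let $F_0$ be the fraction field of the center of the second factor of $\U(\k)\otimes\U(\k)$, and $F_1=\CC(\h^*)$. Apply Proposition \ref{slice} to $B=\U(\k)\otimes\Diff(N)\otimes F_1$. Since $(\U(\k)\otimes\CC[N])^N\simeq\U(\k)$, we get $QF_1\simeq\Frac(\U(\k)\otimes F_1)$. If $Q$ is a Weyl field, then $QF_1=Q\otimes_FFF_1$ is a Weyl field over $F_1$. It remains to identify the algebraic closure of $F_1$ with $\CC$, as in Section \ref{sectionA}.

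\end{document}
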